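\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Boolean Matrix Factorization in Polynomial Time\\ with Quasi-Polynomial Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a randomized polynomial-time bicriteria algorithm for Boolean matrix factorization. Let $M$ be a binary matrix with $|M|$ ones. If $M$ has Boolean rank at most $k$, the algorithm covers all of its ones by $2^{O(\log^2(k/\epsilon))}$ rectangles, which together contain at most $\epsilon|M|$ zeros. For an arbitrary $M$, the same number of rectangles achieves error $O(k\log^2(k/\epsilon))\cdot\OPT_k+\epsilon|M|$, where $\OPT_k$ is the smallest error at Boolean rank $k$.

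The running time is a fixed polynomial for all $k$ and $\epsilon$, and nothing is assumed about the factors. By comparison, any purely multiplicative guarantee at rank $k$ requires time doubly exponential in $k$ under the Exponential Time Hypothesis~\cite{cik16}.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A rectangle in a matrix $M\in\{0,1\}^{m\times n}$ is a product $A\times B$ of a set of rows and a set of columns. The Boolean rank of $M$ is the least number of rectangles whose union is the set of ones of $M$. Equivalently, it is the least inner dimension of a factorization of $M$ over the Boolean semiring, where $1+1=1$. It is also the biclique cover number of the associated bipartite graph. Write $|M|$ for the number of nonzero entries of a matrix, and set
\[
\OPT_k:=\min\{|M-M'|:M'\text{ has Boolean rank at most }k\}.
\]
Boolean matrix factorization is the problem of finding a few rectangles whose union has error comparable to $\OPT_k$. Its uses include data mining, access control, and bioinformatics; see the survey of Miettinen and Neumann~\cite{mn20}.

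The exact problem is very hard. Orlin~\cite{o77} proved that deciding whether $\OPT_k=0$ is NP-complete. Chalermsook, Heydrich, Holm, and Karrenbauer~\cite{chhk14} showed that approximating the Boolean rank within $(m+n)^{1-\gamma}$ is NP-hard for every fixed $\gamma>0$. Chandran, Issac, and Karrenbauer~\cite{cik16} showed that, under the Exponential Time Hypothesis, one cannot decide whether $\OPT_k=0$ in time $2^{2^{o(k)}}\poly(mn)$. This lower bound applies to every multiplicative approximation of $\OPT_k$ at rank $k$.

Known approximation algorithms pay this doubly exponential price. Dan, Hansen, Jiang, Wang, and Zhou~\cite{dhjwz18} obtained the ratio $O(2^k)$ by enumerating sets of exponentially many columns. Ban et al.~\cite{bbbklw19} and Fomin et al.~\cite{fglps19} gave approximation schemes whose running times are doubly exponential in $k$. For symmetric factorizations with sparse rows, Chen, Song, Tao, and Zhang~\cite{cstz22} obtained an additive guarantee in time exponential in the sparsity. When $\OPT_k=0$, merging equal rows gives a polynomial-time factorization of rank at most $2^k$; this is the standard kernel for covering problems of this kind~\cite{gghn08}.

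More is known in other arithmetics. For binary factors multiplied over the integers or over $\mathbb F_2$, singly exponential time suffices~\cite{kprw19,vvwz23}. For ordinary rank, Bringmann, Kolev, and Woodruff~\cite{bkw17} gave a polynomial-time bicriteria algorithm with rank $O(k\log n)$ and approximation ratio $O(k^2\log n)$. For the Boolean semiring, Miettinen and Neumann~\cite[Sections~5.3 and~7]{mn20} point out that the algorithms used in practice have no approximation guarantees. In view of the lower bounds, they propose studying random models of overlapping bicliques. This leaves a basic question about worst-case inputs: if a larger rank and a small additive error are allowed, can the exponential dependence on $k$ be removed from both the running time and the rank?

\subsection{Our result}
\label{sec:our_result}

The answer is yes.

\begin{theorem}[Informal version of Theorem~\ref{thm:main_formal}]
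\label{thm:main_informal}
Given $M$, $k$, and $\epsilon$, one can find in randomized polynomial time a factorization of Boolean rank $2^{O(\log^2(k/\epsilon))}$ with error at most $O(k\log^2(k/\epsilon))\cdot\OPT_k+\epsilon|M|$. If $M$ has Boolean rank at most $k$, the factorization can also be required to cover all the ones of $M$.
\end{theorem}

We know of no earlier polynomial-time algorithm that guarantees quasi-polynomial rank, even for $\OPT_k=0$ and a small constant $\epsilon$. For $n\times n$ matrices, the approximation schemes run in polynomial time only for $k=O(\log\log n)$, and the kernel bound is nontrivial only for $k<\log n$. Theorem~\ref{thm:main_informal} gives rank $n^{o(1)}$ whenever $k/\epsilon\le2^{o(\sqrt{\log n})}$. Since the additive term is proportional to $|M|$, the result is also meaningful for sparse matrices.

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
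\hline
Reference & Input & Rank & Error & Time\\
\hline
\cite{bbbklw19,fglps19} & arbitrary & $k$ & $(1+\epsilon)\OPT_k$ & $2^{2^{O(k)}\poly(1/\epsilon)}\poly(mn)$\\
Merging equal rows & $\OPT_k=0$ & $2^k$ & $0$ & $\poly(mn)$\\
Theorem~\ref{thm:main_formal}(a) & $\OPT_k=0$ & $2^{O(t^2)}$ & $\epsilon|M|$ & $\poly(mn)$\\
Theorem~\ref{thm:main_formal}(b) & arbitrary & $2^{O(t^2)}$ & $O(kt^2)\OPT_k+\epsilon|M|$ & $\poly(mn)$\\
\hline
\end{tabular}
\caption{Worst-case guarantees over the Boolean semiring, where $t=\Theta(\log(k/\epsilon))$.}
\label{tab:comparison}
\end{table}

The constants in our bounds are large, and the algorithm is not intended for practical use. Proposition~\ref{prop:limitation} shows that a rank overhead polylogarithmic in $1/\epsilon$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We do not determine whether rank $\poly(k/\epsilon)$ is achievable.

\section{Technique Overview}
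\label{sec:overview}

\subsection{Earlier Methods}
\label{sec:earlier}

The greedy algorithm for set cover~\cite{c79} reduces the problem to finding one rectangle with many uncovered ones and few zeros. A classical way to approximate a hidden all-ones rectangle is to guess $q$ of its columns and pass to their common neighborhood, as in~\cite{fs97}. This leaves a fraction of about $1/q$ of zeros and takes time exponential in $q$. However, the rectangles of a Boolean factorization may overlap heavily. Each may have constant density while contributing only a $1/k$ fraction of new ones. The greedy analysis then needs $q\ge k$, even for constant $\epsilon$.

A better dependence on the accuracy is known for independent sets. Using the odd-moment argument of Kelley and Meka~\cite{km23} and Kelley, Lovett, and Meka~\cite{klm24}, Lovett~\cite{l26} showed that an independent set of density $2^{-t}$ lets one find a set of density $2^{-O(t^2h)}$ whose edge density is at most $2^{-h}$. His algorithm conditions a Lasserre solution with $O(t)$ levels. Song~\cite{s26} improved the density to $2^{-O(th)}$ by selecting a correlation scale and charging the lost vertices to the gain at that scale. Cui, Liu, and Woodruff~\cite{clw26} use the same accounting for Boolean matrix multiplication.

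Our proof uses both odd-moment positivity and this accounting. Three further points must be addressed. The running time must have a fixed exponent. The rectangle must contain \emph{uncovered} ones, which may form an extremely sparse set. Finally, the hidden rectangle may itself contain zeros.

\subsection{Our Techniques}
\label{sec:our_techniques}

Let $Z$ mark the zeros of $M$, let $W$ weight the uncovered ones, and let $t=\Theta(\log(k/\epsilon))$. The algorithm shrinks a rectangle $Q$ at random. The analysis follows a hidden rectangle, represented by two probability densities $f$ and $g$ that put little mass on $Z$.

\paragraph{Step 1: Balance the zeros.}
A maximum flow computation gives one of two outcomes. Either deleting a few rows and columns leaves very few zeros, or the zeros support a nonnegative matrix $N$ with bounded row means and constant total mass.

\paragraph{Step 2: Complete the zeros to a positive semidefinite matrix.}
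We dualize odd-moment positivity. For $p=\ell/(\ell-1)$ with $\ell$ odd, there is an entrywise nonnegative matrix $P$ with
\[
N+P\succeq0,\qquad\|P\|_p\le\|N\|_p,
\]
where the norms are entrywise. A convex program of the same size as $N$ finds such a matrix, up to a constant factor in the norm.

\paragraph{Step 3: Sample an increment.}
A density that avoids $N$ must correlate with the rows of $P$ or with one explicit function. One of $O(t^2)$ level sets then gives a restriction $Q^+\subseteq Q$ on which the hidden rectangle gains a factor
\[
(1+\Omega(1))\cdot(|Q|/|Q^+|)^{1/L},\qquad L=O(t).
\]
The algorithm picks such a restriction with probability $2^{-O(t)}$, without knowing the hidden rectangle.

\paragraph{Step 4: Retain the uncovered ones.}
We measure the gain by a potential that counts uncovered ones. For noisy inputs, the potential also penalizes the ratio of zeros to uncovered ones. It can grow by a factor of at most $2^{O(t)}$. Hence $O(t)$ successful restrictions suffice, and they keep a $2^{-O(t^2)}$ fraction of the area.

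\paragraph{Step 5: Cover greedily.}
Row and column degrees give starting rectangles of area at most $\poly(k/\epsilon)|M|$. Repeating the search $2^{O(t^2)}$ times gives a factorization of rank $2^{O(t^2)}$. If this bound exceeds $\min\{m,n\}$, the trivial factorization already meets it. The running time is therefore polynomial in every case.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm. Fix the constants $\kappa:=2^{-7}$ and $\eta:=2^{-25}$. Given an integer $t\ge1$, set
\begin{equation}
\label{eq:parameters}
s:=5t+80,\qquad\ell:=\text{the least odd integer}\ge s+2,\qquad p:=\frac{\ell}{\ell-1},\qquad L:=\frac{3\ell}{\eta}.
\end{equation}
Thus $s$, $\ell$, and $L$ are $O(t)$. All implicit constants are absolute. Inputs to algorithms are rational. In the lemmas, polynomial time means polynomial in $t$ and the input length.

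Let $(V,\pi)$ be a finite probability space with positive weights. For functions $a,b$ on $V$ and a matrix $P$ on $V\times V$, write
\[
\langle a,b\rangle:=\E_u[a(u)b(u)],\qquad P[a,b]:=\E_{u,v}[a(u)P(u,v)b(v)].
\]
Norms of functions are taken with respect to $\pi$. Norms and inner products of matrices are entrywise, with respect to $\pi\times\pi$. Row $u$ of $P$ is denoted by $P_u$. The notation $P\ge0$ means entrywise nonnegativity, and $P\succeq0$ means positive semidefiniteness.

On a nonempty rectangle $Q=X\times Y$, we use the same notation with the uniform measures $\mu$ on $X$ and $\nu$ on $Y$. For a function $W$ on the entries, $W(Q)$ denotes the unnormalized sum of $W$ over $Q$.

\begin{definition}[Increments and witnesses]
\label{def:increment}
A bounded density is a function $h:V\to[0,2^s]$ with $\E h=1$.
\begin{enumerate}[label=(\alph*)]
\item A set $S\subseteq V$ is an increment for $h$ if $\langle h,\one_S\rangle>(1+\eta)\pi(S)^{1-1/L}$.
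\item A function $\phi\ge0$ is a witness for $h$ if $\langle h,\phi\rangle>\|\phi\|_1+4\eta\|\phi\|_p$.
\end{enumerate}
\end{definition}

Our parameters satisfy the two numerical inequalities
\begin{equation}
\label{eq:numerical}
(1+\eta)\kappa^{1-1/L}\le2\kappa,\qquad(1-\eta/4)(1+\eta)\ge1+\eta/2.
\end{equation}

We use the positivity argument of~\cite{km23,klm24,l26} in the following form.

\begin{lemma}[Odd moments]
\label{lem:odd}
Let $H\succeq0$, and let $H_+$ and $H_-$ be its entrywise positive and negative parts. Then $\|H_-\|_\ell\le\|H_+\|_\ell$.
\end{lemma}

\begin{proof}
Let $H^{\circ\ell}$ denote the entrywise power. We have
\[
\|H_+\|_\ell^\ell-\|H_-\|_\ell^\ell=H^{\circ\ell}[\one,\one]\ge0.
\]
The first step holds because $\ell$ is odd. The second step holds because $H^{\circ\ell}\succeq0$ by the Schur product theorem~\cite{s11}.
\end{proof}

\section{Proof of the main theorem}
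\label{sec:proof}

Section~\ref{sec:completion} constructs the positive semidefinite completion, and Section~\ref{sec:scale} converts witnesses into increments. Section~\ref{sec:sampling} combines them into a sampling procedure, which Section~\ref{sec:search} iterates. Sections~\ref{sec:clean} and~\ref{sec:noisy} analyze the resulting search for hidden rectangles without and with zeros. Section~\ref{sec:complete} assembles the factorization. Section~\ref{sec:limitation} gives a lower bound on the rank overhead.

\subsection{Positive semidefinite completion}
\label{sec:completion}

The first lemma is the dual of Lemma~\ref{lem:odd}. Hardy and Littlewood~\cite{hl35} used an analogous duality for majorants of Fourier series.

\begin{lemma}[Completion]
\label{lem:completion}
Let $N\ge0$ be a symmetric matrix on $(V,\pi)$.
\begin{enumerate}[label=(\alph*)]
\item There is a symmetric $P\ge0$ with $N+P\succeq0$ and $\|P\|_p\le\|N\|_p$.
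\item If $\|N\|_p\le2$, then a rational symmetric $P\ge0$ with $N+P\succeq0$ and $\|P\|_p\le4$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal P$ be the compact convex set of symmetric matrices $P\ge0$ with $\|P\|_p\le\|N\|_p$. Suppose that $N+\mathcal P$ misses the positive semidefinite cone. Strict separation gives a symmetric $H$ with $\langle H,D\rangle\ge0$ for all $D\succeq0$ and $\langle H,N+P\rangle<0$ for all $P\in\mathcal P$. The first property implies $H\succeq0$.

Let $P$ be the multiple of $H_+^{\circ(\ell-1)}$ with $\|P\|_p=\|N\|_p$, or let $P=0$ if $H_+=0$. Then
\[
\langle H,P\rangle=\|H_+\|_\ell\|N\|_p\ge\|H_-\|_\ell\|N\|_p\ge-\langle H,N\rangle.
\]
The first step is the equality case of H\"older's inequality. The second step is Lemma~\ref{lem:odd}, and the third step uses H\"older's inequality and $N\ge0$. This contradicts the choice of $H$.

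(b) Let $\mathcal B$ be the convex set of symmetric $P\ge0$ with $N+P\succeq0$ and $\|P\|_p\le3$. Its members have entries at most $3/\min_u\pi(u)^2$. If $P_0$ is given by (a), then $\mathcal B$ contains every symmetric matrix within entrywise distance $1/(4|V|)$ of $P_0+(\one\one^\top+\mathrm{Id})/4$. Indeed, $\one\one^\top/4$ absorbs the perturbation entrywise, $\mathrm{Id}/4$ absorbs it spectrally, and no entry of $P_0$ changes by more than $3/4$.

Run the ellipsoid method~\cite{gls88} on $\mathcal B$. The constraints $P\ge0$ and $N+P\succeq0$ have exact rational separation oracles. At a query satisfying both, an approximation of $\|P\|_p$ certifies either $\|P\|_p\le4$ or $\|P\|_p\ge7/2$. In the first case, return $P$. In the second case, the matrix $(P/\|P\|_p)^{\circ(p-1)}$ has inner product at least $7/2$ with $P$ and at most $3$ with every member of $\mathcal B$. A rational approximation of it therefore separates $P$ from $\mathcal B$. The inner and outer bounds on $\mathcal B$ force the first case to occur in polynomial time.
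\end{proof}

\subsection{Selecting a scale}
\label{sec:scale}

A witness may take values on many scales. The next lemma extracts one level set, with a gain that grows as the set becomes smaller, as in~\cite{s26,clw26}.

\begin{lemma}[Level sets]
\label{lem:level}
Given $\phi\ge0$, one can list $O(t^2)$ sets in polynomial time such that, whenever $\phi$ is a witness for a bounded density $h$, some listed set is an increment for $h$.
\end{lemma}

\begin{proof}
For $z\ge0$, put $S_z:=\{\phi>z\}$ and $\sigma(z):=\pi(S_z)$. Let $J=O(t^2)$ be the least integer with $(1+\eta)^{-J}\le2^{-sL}$. For $0\le j\le J$, list the largest set $T_j$ of the form $S_z$ with measure at most $(1+\eta)^{-j}$.

Suppose that no $T_j$ is an increment for $h$. We claim that
\begin{equation}
\label{eq:all_levels}
\langle h,\one_{S_z}\rangle\le(1+\eta)^2\sigma(z)^{1-1/L}\qquad(z\ge0).
\end{equation}
If $\sigma(z)\le2^{-sL}$, this follows from $h\le2^s$. Otherwise, choose $j$ with $(1+\eta)^{-j-1}<\sigma(z)\le(1+\eta)^{-j}$. Then $S_z\subseteq T_j$ and $\pi(T_j)\le(1+\eta)\sigma(z)$, which proves the claim.

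The zero function is never a witness, so by scaling we may assume $\|\phi\|_p=1$. Put $q(z):=\max\{1,z\}^{-2}$ and $\tau:=2(\ell-1)/L\le1$. Then
\[
\sigma^{1-1/L}\le\sigma q^{-1/L}+\frac{q^{1-1/L}}{L}\le\sigma\cdot(1+\tau z^{p-1})+\frac{q^{1-1/L}}{L}.
\]
The first step is the weighted AM--GM inequality. The second step applies $y^\tau\le1+\tau(y-1)$ to $y=\max\{1,z\}^{p-1}$.

Integration over $z\ge0$ gives $\int\sigma=\|\phi\|_1$, $\int\sigma z^{p-1}=1/p$, and $\int q^{1-1/L}\le3$. Since $\tau+3/L\le\eta$, we obtain
\[
\langle h,\phi\rangle=\int_0^\infty\langle h,\one_{S_z}\rangle\,dz\le(1+\eta)^2(\|\phi\|_1+\eta)\le\|\phi\|_1+4\eta.
\]
The second step uses Eq.~\eqref{eq:all_levels} and the three integrals. The third step uses $\|\phi\|_1\le1$ and $(1+\eta)^3\le1+4\eta$. Thus $\phi$ is not a witness for $h$.
\end{proof}

\subsection{Sampling an increment}
\label{sec:sampling}

We now construct a single distribution on sets that works for every bounded density avoiding $N$.

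\begin{lemma}[Random increment]
\label{lem:sampler}
Let $N\ge0$ be symmetric, with $\|N_u\|_1\le1$ for all $u$, $\|N\|_1\ge\kappa$, and $\|N\|_p\le2$. One can sample a set $S$ in polynomial time such that, for every bounded density $h$ with $N[h,h]\le\kappa/4$, the set $S$ is an increment for $h$ with probability at least $2^{-O(t)}$.
\end{lemma}

\begin{proof}
Compute $P$ by Lemma~\ref{lem:completion}(b), and put $\Lambda:=32/\kappa=2^{12}$. By approximating the row norms, find a set $U$ that contains every $u$ with $\|P_u\|_p\le\Lambda/2$ and no $u$ with $\|P_u\|_p>\Lambda$. Since $\E_u\|P_u\|_p\le\|P\|_p\le4$, Markov's inequality gives $\pi(V\setminus U)\le\kappa/4$.

Obtain $P'$ and $N'$ by setting all entries outside $U\times U$ to zero. Then $P'+N'\succeq0$. Define $a(u):=\|P'_u\|_1\le\Lambda$ and $b(u):=\|N'_u\|_1\le1$. The bound on the row means of $N$ gives $\E b\ge\kappa-2(\kappa/4)=\kappa/2$.

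With probability $1/2$, choose the nonnegative function $\phi:=\Lambda+2-a-2b$. Otherwise, choose $P'_u$ for $u\sim\pi$. Output a uniformly random set from the list that Lemma~\ref{lem:level} assigns to the chosen function. It suffices to show that either $\phi$ is a witness for $h$, or the rows $P'_u$ that are witnesses for $h$ have measure at least $\eta2^{-2s}$.

Suppose that both statements fail. A row that is not a witness satisfies $\langle h,P'_u\rangle\le a(u)+4\eta\Lambda$. Every row satisfies $h(u)\langle h,P'_u\rangle\le2^{2s}\Lambda$. Hence
\begin{equation}
\label{eq:P_upper}
P'[h,h]\le\langle h,a\rangle+5\eta\Lambda.
\end{equation}
Since $\phi$ is not a witness and $\E h=1$, we also have
\begin{equation}
\label{eq:degree_lower}
\langle h,a+2b\rangle\ge\E[a+2b]-4\eta(\Lambda+2).
\end{equation}
Consequently,
\begin{align*}
N'[h,h]&\ge2\langle h,a+b\rangle-\E[a+b]-P'[h,h]\\
&\ge\langle h,a+2b\rangle-\E[a+b]-5\eta\Lambda\\
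&\ge\E b-\eta(9\Lambda+8)\\
&>\kappa/4.
\end{align*}
The first step expands $(P'+N')[h-\one,h-\one]\ge0$. The second and third steps use Eq.~\eqref{eq:P_upper} and Eq.~\eqref{eq:degree_lower}. The fourth step uses $\E b\ge\kappa/2$ and $10\eta\Lambda<\kappa/4$. This contradicts $N'[h,h]\le N[h,h]\le\kappa/4$.
\end{proof}

The zeros of a matrix need not have balanced degrees. A flow computation either supplies the matrix required by Lemma~\ref{lem:sampler} or exposes a large subrectangle with few zeros.

\begin{lemma}[Increment or core]
\label{lem:step}
Let $Q=X\times Y$ be nonempty, let $W:Q\to[0,1]$ and $Z:Q\to\{0,1\}$, and let $\zeta\ge2^{-s}$. In polynomial time, one can deterministically compute a rectangle $Q'=X'\times Y'\subseteq Q$, called the core, and sample a subset $S$ of $X$ or of $Y$, with the following property. For all bounded densities $f$ on $X$ and $g$ on $Y$ with $Z[f,g]\le\kappa\zeta/4$, at least one of these statements holds:
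\begin{enumerate}[label=(\alph*)]
\item With probability at least $2^{-O(t)}$, the set $S$ is an increment for $f$ or for $g$.
\item We have $\mu(X\setminus X')\le\kappa$, $\nu(Y\setminus Y')\le\kappa$, $Z(Q')\le\zeta|Q|$, and
\begin{equation}
\label{eq:core_weight}
(W\one_{Q'})[f,g]\le4W(Q')/|Q|+2^{-s}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Form a network with an arc of capacity $1/|X|$ from the source to each row, an arc of capacity $Z(x,y)/(\zeta|Q|)$ from row $x$ to column $y$, and an arc of capacity $1/|Y|$ from each column to the sink. Compute a maximum flow.

\emph{Case 1: the flow has value at least $\kappa$.} Let $G(x,y)$ be $|Q|$ times the flow from $x$ to $y$. Then $0\le G\le Z/\zeta$, all row and column means of $G$ are at most $1$, and $\E G\ge\kappa$.

Let $V$ be the disjoint union of $X$ and $Y$, with $\pi:=(\mu+\nu)/2$. Set $N(x,y)=N(y,x):=2G(x,y)$ for $x\in X$ and $y\in Y$, and set all other entries of $N$ to zero. The row means of $N$ are at most $1$, and $\|N\|_1=\E G$. Moreover,
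\[
\|N\|_p\le\|N\|_1^{1/p}\|N\|_\infty^{1/\ell}\le2^{(s+1)/\ell}\le2,
\]
where the second step uses $\|N\|_1\le1$ and $\zeta\ge2^{-s}$.

The function $h$ that equals $f$ on $X$ and $g$ on $Y$ is a bounded density, and $N[h,h]=G[f,g]\le\kappa/4$. Sample $S_0\subseteq V$ by Lemma~\ref{lem:sampler}, and let $S$ be $S_0\cap X$ or $S_0\cap Y$ with equal probability. If $S_0$ is an increment for $h$, then concavity of $y\mapsto y^{1-1/L}$ shows that one of its two parts is an increment for $f$ or $g$. Thus (a) holds. In this case we set $Q':=Q$.

\emph{Case 2: the flow has value less than $\kappa$.} A minimum cut gives $Q'=X'\times Y'$ with
\[
\mu(X\setminus X')+\nu(Y\setminus Y')+\frac{Z(Q')}{\zeta|Q|}<\kappa.
\]
This proves all of (b) except Eq.~\eqref{eq:core_weight}. Put $W':=W\one_{Q'}$ and $a(x):=\|W'_x\|_1$. With equal probability, choose the function $a$ on $X$ or the function $W'_x$ on $Y$ for a uniform row $x$. Let $S$ be a uniformly random set from its list in Lemma~\ref{lem:level}.

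Statement (a) holds if $a$ is a witness for $f$, or if $W'_x$ is a witness for $g$ for at least a $2^{-s-\ell}$ fraction of the rows. Suppose that neither occurs. Every $[0,1]$-valued function $\phi$ satisfies
\[
\|\phi\|_p\le\|\phi\|_1^{1-1/\ell}\le2\|\phi\|_1+2^{1-\ell},
\]
where the second step follows by comparing $\|\phi\|_1$ with $2^{-\ell}$. If such a function is not a witness for $h$, then $\langle h,\phi\rangle\le2\|\phi\|_1+2^{-\ell}$. Therefore
\[
W'[f,g]\le2\langle f,a\rangle+2\cdot2^{-\ell}\le4\|a\|_1+4\cdot2^{-\ell}.
\]
The first step applies this bound to the rows that are not witnesses, and uses $f(x)\langle g,W'_x\rangle\le2^s$ for the others. The second step applies it to $a$. Since $\|a\|_1=W(Q')/|Q|$ and $\ell\ge s+2$, Eq.~\eqref{eq:core_weight} follows.
\end{proof}

\subsection{Iterated restriction}
\label{sec:search}

Both parts of the main theorem use the same polynomial-time procedure.

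\begin{definition}[The search]
\label{def:search}
The input consists of a nonempty rectangle $Q_0$, functions $W:Q_0\to[0,1]$ and $Z:Q_0\to\{0,1\}$, and $t$. Put $w:=W(Q_0)/|Q_0|$. Starting from $Q=Q_0$, repeat the following $2s/\eta$ times, where $Q=X\times Y$.
\begin{enumerate}
\item Call a row or column of $Q$ heavy if the mean of $W$ on it, within $Q$, is at least $2^tw$. Record the restriction of $Q$ to its heavy rows and the restriction of $Q$ to its heavy columns.
\item For each $\zeta\in\{2^{-s},2^{-s+1},\ldots,2^s\}$, record the core given by Lemma~\ref{lem:step}.
\item Choose one of these values of $\zeta$ uniformly. Let $X'\times Y'$ be its core, and sample its set $S$. Choose one of $S$, $X\setminus X'$, and $Y\setminus Y'$ uniformly. If the chosen set is nonempty, restrict the corresponding side of $Q$ to it.
\end{enumerate}
\end{definition}

Given the input, the rectangles recorded at $Q$ depend only on $Q$. For a potential $\Psi$ on nonempty subrectangles of $Q_0$, say that $Q^+\subseteq Q$ \emph{improves} $Q$ if
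\begin{equation}
\label{eq:improves}
\Psi(Q^+)\ge(1+\eta/2)(|Q|/|Q^+|)^{1/L}\Psi(Q).
\end{equation}
The next lemma charges both the number of restrictions and the lost area to the potential.

\begin{lemma}[Iteration]
\label{lem:iteration}
Let $\psi>0$, and suppose that $\Psi(Q_0)\ge\psi$ and $\Psi\le2^s\psi$. Designate some rectangles as final. Suppose that, from every nonfinal $Q$ with $\Psi(Q)\ge\psi$, the next rectangle of the search improves $Q$ with probability at least $2^{-O(t)}$. Then, with probability at least $2^{-O(t^2)}$, the search performs an iteration at a final rectangle of area at least $2^{-sL}|Q_0|$.
\end{lemma}

\begin{proof}
If the first $i$ transitions all improve and lead to $Q_i$, then multiplying Eq.~\eqref{eq:improves} along the path gives
\[
2^s\psi\ge\Psi(Q_i)\ge(1+\eta/2)^i(|Q_0|/|Q_i|)^{1/L}\psi.
\]
Hence $|Q_i|\ge2^{-sL}|Q_0|$. Also $i<2s/\eta$, because $(1+\eta/2)^{2/\eta}>2$. A run in which every transition improves until a final rectangle is met must therefore meet one after fewer than $2s/\eta=O(t)$ transitions. Multiplying the conditional probabilities proves the lemma.
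\end{proof}

\subsection{A hidden rectangle without zeros}
\label{sec:clean}

The following lemma places no lower bound on the density of $W$. This is what allows us to cover every one of the matrix.

\begin{lemma}[Clean rectangles]
\label{lem:clean}
Suppose that $W(Q_0)>0$ and that some rectangle $R\subseteq Q_0$ has $Z(R)=0$ and $W(R)\ge2^{-t}W(Q_0)$. With probability at least $2^{-O(t^2)}$, the search records a rectangle $C$ with
\[
W(C)\ge2^{-O(t^2)}W(Q_0),\qquad\frac{Z(C)}{|Q_0|}\le2^{-t}\frac{W(C)}{W(Q_0)}.
\]
\end{lemma}

\begin{proof}
Put $\psi:=2^{-t}$ and
\[
\Psi(Q):=\min\Big\{\frac{W(R\cap Q)}{w|Q|},\,2^{3t+2}\Big\}.
\]
Then $\Psi(Q_0)\ge\psi$ and $\Psi\le2^s\psi$. Call $Q$ final if some rectangle $C$ recorded at $Q$ satisfies
\begin{equation}
\label{eq:clean_final}
W(C)\ge\eta2^{-t-2}w|Q|,\qquad Z(C)\le2^{-t}W(C)/w.
\end{equation}
It suffices to verify the transition hypothesis of Lemma~\ref{lem:iteration}. Fix a nonfinal $Q=X\times Y$ with $\Psi(Q)\ge\psi$, and put $m_Q:=W(R\cap Q)\ge2^{-t}w|Q|$.

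\emph{Constructing the densities.} The restriction $C$ of $Q$ to its heavy rows satisfies $Z(C)\le|C|\le2^{-t}W(C)/w$. As $Q$ is not final, we must have $W(C)<\eta m_Q/4$. The same holds for heavy columns. The rows that are not heavy have total weight at most $2^tw|Q|$. Hence $m_Q\le2^{t+1}w|Q|$, and so
\[
\Psi(Q)=\frac{m_Q}{w|Q|}\le2^{t+1}.
\]

Define $f_0(x):=|X|\,W(R\cap(\{x\}\times Y))/m_Q$. This function has mean $1$ and is at most $2^{2t}$ on rows that are not heavy. Obtain $f$ by setting $f_0$ to zero on the heavy rows and rescaling to mean $1$. For every $S\subseteq X$,
\begin{equation}
\label{eq:clean_density}
f\le2^{2t+1},\qquad(1-\eta/4)\langle f,\one_S\rangle\le\langle f_0,\one_S\rangle\le\langle f,\one_S\rangle+\eta/4.
\end{equation}
Define $g$ on the columns in the same way. Both are bounded densities, supported on the sides of $R$. Thus $Z[f,g]=0$.

\emph{Increments improve.} If $S$ is an increment for $f$, then
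\[
\frac{W(R\cap(S\times Y))}{w|S||Y|}=\frac{\langle f_0,\one_S\rangle}{\mu(S)}\Psi(Q)\ge(1+\eta/2)\mu(S)^{-1/L}\Psi(Q).
\]
The first step is the definition of $f_0$, and the second step uses Eq.~\eqref{eq:clean_density} and Eq.~\eqref{eq:numerical}. The increment inequality and $f\le2^{2t+1}$ give $(1+\eta)\mu(S)^{-1/L}\le2^{2t+1}$. The right-hand side above is therefore at most $2^{3t+2}$, so $S\times Y$ improves $Q$. The same argument applies to $g$.

\emph{Applying the sampler.} Use Lemma~\ref{lem:step} with $\zeta=2^{-2t-1}$. The search chooses this value with probability $1/(2s+1)$. If (a) holds, or if $X\setminus X'$ or $Y\setminus Y'$ is an increment, the transition hypothesis follows.

Otherwise (b) holds, and Eq.~\eqref{eq:numerical} bounds both $\langle f,\one_{X\setminus X'}\rangle$ and $\langle g,\one_{Y\setminus Y'}\rangle$ by $2\kappa$. By Eq.~\eqref{eq:clean_density},
\[
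W(Q')\ge(1-4\kappa-\eta/2)m_Q\ge2^{-t-1}w|Q|.
\]
Together with $Z(Q')\le2^{-2t-1}|Q|$, this shows that $Q'$ satisfies Eq.~\eqref{eq:clean_final}. That is impossible because $Q$ is not final.
\end{proof}

\subsection{A hidden rectangle with zeros}
\label{sec:noisy}

For noisy inputs, we must preserve the ratio of zeros to uncovered ones. We use the density $W(R)/\sqrt{|R|}$ of Kannan and Vinay~\cite{kv99}, with an exponential penalty for this ratio.

\begin{lemma}[Noisy rectangles]
\label{lem:noisy}
Let $c_0:=2^{137}$ and $\theta\in[2^{-t},1]$. Suppose that some rectangle $R_0\subseteq Q_0$ has $W(R_0)\ge2^{-t}|Q_0|$ and $Z(R_0)\le\theta W(R_0)$. With probability at least $2^{-O(t^2)}$, the search records a rectangle $C$ with
\[
W(C)\ge2^{-O(t^2)}|Q_0|,\qquad Z(C)\le c_0t\theta\,W(C).
\]
\end{lemma}

\begin{proof}
For a rectangle $R$ with $W(R)>0$, put $\rho(R):=tZ(R)/(\theta W(R))$. Define
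\[
\Psi(Q):=\max_{R\subseteq Q,\ W(R)>0}\frac{W(R)^2e^{-2\rho(R)}}{|R||Q|},
\]
with value zero if $W(Q)=0$. Then $\Psi\le1$, and $R_0$ shows that $\Psi(Q_0)\ge2^{-2t}e^{-2t}\ge\psi:=2^{-5t}$. Call $Q$ final if some $C$ recorded at $Q$ has $W(C)\ge2^{-s-2}|Q|$ and $Z(C)\le c_0t\theta W(C)$. Again, only the transition hypothesis of Lemma~\ref{lem:iteration} needs proof.

Fix a nonfinal $Q=X\times Y$ with $\Psi(Q)\ge\psi$, and let $R=A\times B$ attain the maximum. Write $\alpha:=\mu(A)$, $\beta:=\nu(B)$, $d:=W(R)/|R|$, and $\rho:=\rho(R)$. Each factor in $\Psi(Q)=d^2\alpha\beta e^{-2\rho}$ is at most $1$. Hence
\begin{equation}
\label{eq:noisy_bounds}
\alpha,\beta\ge2^{-5t},\qquad d\ge2^{-3t},\qquad\rho\le2t.
\end{equation}

\emph{Linearizing the potential.} Put $F:=(1+\rho)W-(t/\theta)Z$, so that $F(R)=W(R)$. If $W(R')>0$, the inequality $1+y\le e^y$ gives
\[
F(R')=(1+\rho-\rho(R'))W(R')\le e^{\rho-\rho(R')}W(R').
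\]
Therefore, whenever $R'\subseteq Q^+\subseteq Q$ and $F(R')>0$,
\begin{equation}
\label{eq:linearized}
\frac{\Psi(Q^+)}{\Psi(Q)}\ge\frac{|Q|}{|Q^+|}\cdot\frac{F(R')^2/|R'|}{F(R)^2/|R|}.
\end{equation}
Taking $Q^+=Q$ shows that every rectangle $R'\subseteq Q$ satisfies
\begin{equation}
\label{eq:subrectangles}
F(R')\le F(R)\sqrt{|R'|/|R|}.
\end{equation}

For $x\in A$, let $r(x):=|A|F(\{x\}\times B)/F(R)$. This function has mean $1$ on $A$. By Eq.~\eqref{eq:subrectangles}, every $T\subseteq A$ has $\sum_Tr\le\sqrt{|T||A|}$. The choice $T=A\setminus\{x\}$ gives
\[
r(x)\ge|A|-\sqrt{|A|(|A|-1)}\ge1/2.
\]
If $S\subseteq X$ and $T:=S\cap A$ is nonempty, then
\begin{equation}
\label{eq:row_gain}
\mu(S)\frac{\Psi(S\times Y)}{\Psi(Q)}\ge\frac{(\sum_Tr)^2}{|T||A|}\ge\frac1{|A|}\max\Big\{\sum_T(2r-1),\,\frac{|T|}4\Big\}.
\end{equation}
The first step is Eq.~\eqref{eq:linearized} for $R'=T\times B$. The second step uses $y^2/|T|\ge2y-|T|$ and $r\ge1/2$.

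\emph{Constructing the densities.} Put $\xi:=\eta/8$ and $\Gamma:=4/\xi=2^{30}$. On $A$, define
\[
\omega:=(1-\xi)\min\{2r-1,1/\xi\}+\xi/4,
\]
and let $\bar\omega$ be its mean on $A$. Let $\sigma$ be the fraction of $A$ on which $2r-1>1/\xi$. Truncation lowers the mean of $2r-1$ by at most $2\sqrt\sigma-\sigma/\xi\le\xi$. Thus
\[
1-\eta/4\le(1-\xi)^2\le\bar\omega\le1.
\]
Let $f:=\omega/(\alpha\bar\omega)$ on $A$ and $f:=0$ elsewhere, and define $g$ from the columns in the same way. These functions have mean $1$. Since $\xi/4\le\omega\le1/\xi$,
\begin{equation}
\label{eq:comparable}
\Gamma^{-1}\one_A\le\alpha f\le\Gamma\one_A,\qquad\Gamma^{-1}\one_B\le\beta g\le\Gamma\one_B.
\end{equation}
By Eq.~\eqref{eq:noisy_bounds}, they are bounded densities.

The maximum in Eq.~\eqref{eq:row_gain} is at least $\sum_T\omega$. The left-hand side of that equation is therefore at least $(1-\eta/4)\langle f,\one_S\rangle$. By Eq.~\eqref{eq:numerical}, restricting to an increment for $f$ improves $Q$. The same holds for $g$.

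\emph{Applying the sampler.} Equations~\eqref{eq:comparable} and~\eqref{eq:noisy_bounds} give
\[
Z[f,g]\le\Gamma^2Z(R)/|R|\le2\Gamma^2\theta d.
\]
Let $\zeta$ be the power of two in $[8\Gamma^2\theta d/\kappa,\,16\Gamma^2\theta d/\kappa)$. Then $2^{-4t}\le\zeta\le2^{71}$, so the search considers this value. Also $Z[f,g]\le\kappa\zeta/4$, so Lemma~\ref{lem:step} applies. The transition hypothesis follows if (a) holds, or if restricting to $X\setminus X'$ or $Y\setminus Y'$ improves $Q$.

Suppose that none of these occurs, so that (b) holds. If $T:=A\setminus X'$ is nonempty, then
\[
\frac{|T|}{4|A|}\le(1+\eta/2)\mu(X\setminus X')^{1-1/L}\le2\kappa.
\]
The first step uses Eq.~\eqref{eq:row_gain} and the failure to improve, and the second step uses Eq.~\eqref{eq:numerical}. Thus $|A\setminus X'|\le|A|/16$, and likewise $|B\setminus Y'|\le|B|/16$.

The set $R\setminus Q'$ is consequently a disjoint union of two rectangles, each of area at most $|R|/16$. Equation~\eqref{eq:subrectangles} gives $F(R\cap Q')\ge F(R)/2$. Since $F\le3tW$, we obtain $W(R\cap Q')\ge W(R)/(6t)$. It follows that
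\[
\frac{4W(Q')}{|Q|}\ge(W\one_{Q'})[f,g]-2^{-s}\ge\frac{d}{6t\Gamma^2}-2^{-s}\ge\frac{d}{12t\Gamma^2}\ge2^{-s}.
\]
The first step is Eq.~\eqref{eq:core_weight}, and the second step uses Eq.~\eqref{eq:comparable}. The last two steps use $d\ge2^{-3t}$ and $2^s\ge12t\Gamma^22^{3t}$. Finally,
\[
Z(Q')\le\zeta|Q|\le\frac{16\Gamma^2\theta}{\kappa}\cdot48t\Gamma^2W(Q')\le c_0t\theta W(Q'),
\]
where the second step uses the preceding bound on $d|Q|$. This makes $Q$ final, a contradiction.
\end{proof}

\subsection{Completing the proof of the main theorem}
\label{sec:complete}

It remains to choose the starting rectangles and add up the errors of the greedy algorithm. The degree of a row or column is its number of ones in $M$.

\begin{theorem}[Formal version of Theorem~\ref{thm:main_informal}]
\label{thm:main_formal}
Let $M\in\{0,1\}^{m\times n}$, let $k\ge1$ be an integer, and let $\epsilon\in(0,1/2]$ be rational. For each guarantee below, there is a randomized algorithm, running in time polynomial in the input length, that outputs at most $2^{O(\log^2(k/\epsilon))}$ rectangles. With probability at least $2/3$, the indicator matrix $\widehat M$ of their union satisfies the guarantee.
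\begin{enumerate}[label=(\alph*)]
\item If $M$ has Boolean rank at most $k$, then $\widehat M\ge M$ entrywise and $|\widehat M-M|\le\epsilon|M|$.
\item For every $M$, we have $|\widehat M-M|\le O(k\log^2(k/\epsilon))\cdot\OPT_k+\epsilon|M|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $M\ne0$. Let $Z$ be the indicator of the zeros of $M$, and put $t:=\lceil4\log(k/\epsilon)\rceil+300$. Let $K:=2^{c_1t^2}$, where $c_1$ is a sufficiently large integer constant. If $K\ge\min\{m,n\}$, cover the ones exactly with one rectangle per row or per column. Otherwise, every quantity of the form $2^{O(t^2)}$ is polynomial in $mn$.

Each algorithm adds one rectangle per round and is stopped after at most $K$ rounds. In a round, it runs the search $2^{O(t^2)}$ times from each of at most $mn$ starting rectangles. The number of repetitions is chosen so that, whenever Lemma~\ref{lem:clean} or Lemma~\ref{lem:noisy} applies, the promised rectangle is recorded except with probability $1/(3K)$. The total time is polynomial. By a union bound, all rounds succeed with probability at least $2/3$, and we assume this below.

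\emph{Proof of (a).} The matrix has at most $2^k$ classes of equal rows and at most $2^k$ classes of equal columns. Call the product of a row class and a column class a block. We maintain that the covered set is a union of blocks. Let $\Omega\le4^k$ be the number of uncovered all-ones blocks. Define $W$ by spreading total weight $1$ uniformly on each of them. The algorithm stops when $\Omega=0$.

The starting rectangles are, for the nonzero rows $x$,
\[
Q_x:=\{x':\deg(x')\ge\deg(x)\}\times\{y:M(x,y)=1\}.
\]
Each has area at most $|M|$. One of the $k$ rectangles in an exact cover, say $R$, has $W(R)\ge\Omega/k$. If $x$ is a row of $R$ with the least degree, then $R\subseteq Q_x$. Since $2^t\ge k$, Lemma~\ref{lem:clean} applies to $Q_x$. Using $W(Q_x)\ge\Omega/k$, it gives a recorded rectangle $C$ with
\[
W(C)\ge2^{-O(t^2)}\Omega,\qquad\lambda Z(C)\le W(C)/2,\qquad\text{where }\lambda:=\frac{2^{t-1}\Omega}{k|M|}.
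\]

Choose the recorded rectangle with the largest value of $W-\lambda Z$. Replace its rows by all rows of $M$ on which $W-\lambda Z$ has positive sum over its columns. Then replace its columns in the same way. Neither operation decreases the value. The result is a union of blocks, because $W$ and $Z$ are constant on blocks. Add this rectangle $C_*$ to the output. It satisfies
\[
W(C_*)\ge2^{-O(t^2)}\Omega,\qquad Z(C_*)\le W(C_*)/\lambda.
\]
The first inequality shows that $\Omega$ reaches zero within $k2^{O(t^2)}\le K$ rounds. The number of covered zeros is at most
\[
2^{1-t}k|M|\sum_{\text{rounds}}\frac{W(C_*)}{\Omega}\le2^{1-t}k|M|\sum_{j=1}^{4^k}\frac1j\le6k^22^{-t}|M|\le\epsilon|M|.
\]
The first step holds because the integer $\Omega$ decreases by $W(C_*)$ in each round. The second step bounds the harmonic sum by $3k$, and the third step uses the choice of $t$.

\emph{Proof of (b).} Run the following algorithm for every $\Delta\in\{0,\ldots,|M|\}$, and return the output with the least error. Since $\OPT_k\le|M|$, it suffices to analyze $\Delta=\OPT_k$.

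Let $W$ be the indicator of the uncovered ones, and let $\Omega$ be their number. Stop when $\Omega\le\max\{4k\Delta,\epsilon|M|/2\}$. Put $\gamma:=\epsilon/(32k)$. The starting rectangles are the nonempty sets among
\[
Q_{a,b}:=\{x:\deg(x)\ge\gamma b\}\times\{y:\deg(y)\ge\gamma a\},\qquad1\le a\le m,\quad1\le b\le n.
\]

Consider a round that is executed. An optimal factorization covers at least $\Omega-\Delta$ of the uncovered ones. One of its rectangles $R=A\times B$ therefore satisfies
\[
W(R)\ge\frac{\Omega}{2k}\ge\frac{\epsilon|M|}{4k},\qquad Z(R)\le\Delta,\qquad|R|\le|M|+\Delta\le2|M|.
\]
Take $Q_0:=Q_{|A|,|B|}$ and $R_0:=R\cap Q_0$. The discarded rows and columns of $R$ contain at most $2\gamma|R|\le\Omega/(4k)$ ones. Hence $W(R_0)\ge\Omega/(4k)$. Moreover,
\[
|Q_0|\le\frac{|M|^2}{\gamma^2|R|}\le2^{12}(k/\epsilon)^3|M|\le2^{15}(k/\epsilon)^4W(R_0)\le2^tW(R_0).
\]
The first step applies Markov's inequality to the degrees on both sides. The second step uses $|R|\ge\epsilon|M|/(4k)$, the third step uses $W(R_0)\ge\epsilon|M|/(8k)$, and the fourth step uses the choice of $t$.

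Thus Lemma~\ref{lem:noisy} applies with $\theta:=\max\{4k\Delta/\Omega,2^{-t}\}\le1$. Among the recorded rectangles with $Z(C)\le c_0t\theta W(C)$, add one that maximizes $W(C)$, and stop if there is none. The lemma gives $W(C)\ge2^{-O(t^2)}\Omega$, because $|Q_0|\ge\Omega/(4k)$. The stopping condition is therefore reached within $2^{O(t^2)}\log(2/\epsilon)\le K$ rounds.

In every round except the last, $W(C)/\Omega$ is at most the decrease of $\ln\Omega$. In the last round it is at most $1$. The number of covered zeros is consequently at most
\[
c_0t\sum_{\text{rounds}}\Big(\frac{4k\Delta}{\Omega}+2^{-t}\Big)W(C)\le4c_0tk\Delta\Big(1+\ln\frac2\epsilon\Big)+c_0t2^{-t}|M|.
\]
The choice of $t$ gives $c_0t2^{-t}\le c_02^{-t/2}\le\epsilon/2$. Adding the at most $4k\Delta+\epsilon|M|/2$ uncovered ones proves (b).
\end{proof}

\subsection{A limit on the rank overhead}
\label{sec:limitation}

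For ordinary set cover, leaving an $\epsilon$ fraction uncovered costs only a factor $O(\log(1/\epsilon))$ in the number of sets. The hardness of biclique cover excludes such a bound here.

\begin{proposition}
\label{prop:limitation}
Fix $\gamma\in(0,1/2)$. Suppose that a randomized polynomial-time algorithm, given $k$, $\epsilon$, and a matrix $M$ of Boolean rank at most $k$, finds with probability at least $2/3$ a factorization of rank at most $k\epsilon^{-1/2+\gamma}$ and error at most $\epsilon|M|$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proposition}

\begin{proof}
Take $\epsilon:=(m+n)^{-2}$. Then $\epsilon|M|<1$, so every successful run returns an exact factorization. Try all $k\le\min\{m,n\}$ and keep the smallest exact factorization found. This approximates the biclique cover number within $(m+n)^{1-2\gamma}$, which is NP-hard by~\cite{chhk14}.
\end{proof}

This proposition does not rule out rank $\poly(k/\epsilon)$. It also leaves open whether the factor $k$ in Theorem~\ref{thm:main_formal}(b) can be reduced.

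\end{document}
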